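\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\me}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\z}{\mathfrak z}
\newcommand{\mf}{\mathfrak M}
\newcommand{\XT}{\mathfrak X}
\newcommand{\co}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\ap}{\alpha}
\newcommand{\lb}{\lambda}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Broer's criterion for all partial flag varieties]{On Broer's criterion for all partial flag varieties and $q$-analogues for non-dominant weights}
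\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
We work over $\BC$. Let $G$ be a simply connected semisimple group, $P$ a parabolic subgroup with Levi factor $L$, and $X_P=T^*(G/P)$. A character $\mu$ of $L$ gives a line bundle $\co(\mu)$ on $X_P$, whose graded Euler characteristic is encoded by polynomials $\mf^{P,\mu}_\lb(q)$. For a Borel subgroup $P=B$, these are Lusztig's $q$-analogues of weight multiplicities. Panyushev \cite{p14} studied them for arbitrary, not only dominant, $\mu$. A basic tool there is Broer's criterion \cite{br93,br97}: the bundle $\co(\mu)$ on $T^*(G/B)$ has no higher cohomology if and only if $(\mu,\beta^\vee)\ge-1$ for all positive roots $\beta$. In this article, we obtain the corresponding criterion for every parabolic subgroup of every $G$.

For $P\ne B$, vanishing is known for dominant characters \cite{br94}, and for various dominant vector bundles \cite{hague,kato}. Sommers found isomorphisms between the cohomology of certain non-dominant and dominant line bundles in types $A$ and $D$ \cite{so05,so09}. Recent results and a conjecture on non-dominant line bundles for $SL_n$ appear in \cite{gls}. To our knowledge, no necessary and sufficient condition was available for general $P$.

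Section~\ref{s:gen} collects what we need about $X_P$ and its standard deformation. In Section~\ref{s:red}, we prove that vanishing on $X_P$ is detected by the Levi subgroups $M\supset L$ whose semisimple rank exceeds that of $L$ by one. We use the flops of Namikawa \cite{nam}, and our wall-crossing isomorphism extends those of Sommers.

In Section~\ref{s:max}, we settle the case of a maximal parabolic subgroup. We show that there is a threshold $\kappa$ such that exactly the first $\kappa$ negative powers of the ample generator have no higher cohomology, and we compute $\kappa$ in all cases (Theorem~\ref{t:max}). For the Grassmannian of $a$-planes in $\BC^{a+b}$ it is $|a-b|+1$. For all other varieties it is one of $0,1,2,3,5$.

Section~\ref{s:crit} contains the criterion (Theorem~\ref{t:main}): $\co(\mu)$ has no higher cohomology if and only if
\[
(\mu,\ap_M^\vee)\ge-\kappa(M/P\cap M)\quad\text{for all $M$ as above.}
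\]
For these $\mu$, all $\mf^{P,\mu}_\lb(q)$ have nonnegative coefficients. We also determine which modules of sections are Cohen--Macaulay. Finally, we express the generalised exponents of any rank one local system on the dense orbit of $X_P$ through $q$-analogues (Theorem~\ref{t:loc}). This proves a conjecture of Sommers \cite[Conjecture 4.2]{so18} for even nilpotent elements and one-dimensional representations, in all types.

\subsection*{Main notation}
We fix $T\subset B\subset P$ with $T\subset L$. In Sections~\ref{s:gen} and~\ref{s:red}, $G$ may be any reductive group with simply connected derived subgroup, so that the results apply to Levi subgroups as well.

{\bf --} \ $W$ is the Weyl group, $\rho$ is the half-sum of the positive roots, and $|\cdot|$ is a $W$-invariant Euclidean norm. The simple module with highest weight $\lb$ is $\VV_\lb$, and $\mu^+$ is the dominant weight in $W\mu$. Simple roots are numbered as in Bourbaki.

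{\bf --} \ $\n_P$ is the nilradical of $\operatorname{Lie}P$, $\z$ is the centre of $\operatorname{Lie}L$, and $\pi:X_P=G\times_P\n_P\to\g$ is the collapsing.

{\bf --} \ $\XT(L)$ is the character group of $L$. For $\mu\in\XT(L)$, $\co(\mu)$ is the bundle $G\times_P\BC_{-\mu}$ on $G/P$, or any pull-back of it. A bundle is {\it acyclic\/} if $H^i=0$ for all $i>0$.

{\bf --} \ If $P'$ is any parabolic subgroup with Levi factor $L$, then $\mu$ is {\it $P'$-dominant\/} if $(\mu,\beta^\vee)\ge0$ for all roots $\beta$ of $\n_{P'}$.

{\bf --} \ A {\it wall\/} is a Levi subgroup $M\supset L$ of $G$, not necessarily standard, whose semisimple rank is that of $L$ plus one. Then $P_M=P\cap M$ is a maximal parabolic subgroup of $M$, and we put $X^M_P=T^*(M/P_M)$. Exactly one simple root $\ap_M$ of $(M,B\cap M)$ is not a root of $L$. On $M/P_M$, the bundle $\co(\mu)$ is the $(\mu,\ap_M^\vee)$-th power of the ample generator of the Picard group.

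\section{Generalities on line bundles over $T^*(G/P)$}\label{s:gen}

Define $\mathcal P^P_q$ by $\prod_\beta(1-qe^\beta)^{-1}=\sum_\nu\mathcal P^P_q(\nu)e^\nu$, where $\beta$ runs over the roots of $\n_P$, and set
\[
\mf^{P,\mu}_\lb(q)=\sum_{w\in W}(-1)^{\ell(w)}\mathcal P^P_q\bigl(w(\lb+\rho)-\mu-\rho\bigr).
\]
This is the graded multiplicity of $\VV_\lb^*$ in $\sum_i(-1)^iH^i(X_P,\co(\mu))$, see \cite{p10}. We use the following standard facts.

\begin{itemize}
\item By Richardson's theorem, $X_P$ has a dense orbit $X_P^\circ\simeq G/H$. It is the preimage of the dense orbit of $\pi(X_P)$, and $\pi$ is generically finite.
\item The map $\pi$ is semismall \cite{bm}:
\begin{equation}\label{e:ss}
2\dim\pi^{-1}(x)\le\dim X_P-\dim G{\cdot}x .
\end{equation}
\item The canonical bundle of $X_P$ is trivial, and $\co(\mu)$ is acyclic if $\mu$ is $P$-dominant \cite{br94}.
\item $X_P\to Y=\operatorname{Spec}\BC[X_P]$ is a crepant resolution. Thus $Y$ is Gorenstein with canonical singularities. It is finite over $\pi(X_P)$, so the complement of $X_P^\circ$ in $Y$ has codimension at least $2$.
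\item The $G$-stable prime divisors $D_i\subset X_P$ are given by the irreducible $P$-semi-invariants $f_i\in\BC[\n_P]$. If $f_i(px)=\chi_i(p)f_i(x)$, then $\co(D_i)=\co(-\chi_i)$. The weights $\chi_i$ form a basis of the kernel of the restriction $\XT(L)\to\XT(H)$, see \cite[\S4]{sk}. This restriction is onto, since equivariant line bundles extend from $X_P^\circ$ to $X_P$.
\end{itemize}

\begin{lm}\label{l:cm}
\begin{itemize}
\item[\sf (i)] Let $\mu$ be $P$-dominant. Then $\co(-\mu)$ is acyclic if and only if $H^0(X_P,\co(\mu))$ is a Cohen--Macaulay $\BC[Y]$-module.
\item[\sf (ii)] If $\mu|_H$ has finite order, then $H^0(X_P^\circ,\co(\mu))$ is a Cohen--Macaulay $\BC[Y]$-module.
\item[\sf (iii)] If $\mu$ is $P$-dominant and $n\mu=\sum n_i\chi_i$ with integers $0\le n_i<n$, then $\co(-\mu)$ is acyclic.
\end{itemize}
\end{lm}
\begin{proof}
(i) By Grothendieck duality, $H^i(X_P,\co(-\mu))=\operatorname{Ext}^i_{\BC[Y]}(H^0(X_P,\co(\mu)),\BC[Y])$.

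(ii) This is the module of sections of a $\mathbb Q$-Cartier Weil divisor on $Y$. On a variety with log terminal singularities, such modules are Cohen--Macaulay \cite[Cor.\,5.25]{km}.

(iii) Let $s$ be a section of $\co(\mu)$ over $X_P^\circ$. Then $s^n\prod f_i^{n_i}$ is a function on $X_P^\circ$. It extends to $Y$, hence to $X_P$. Therefore $n\operatorname{ord}_{D_i}s\ge-n_i>-n$ for all $i$, and $s$ is regular on $X_P$. Now apply (ii) and (i).
\end{proof}

Put $\cX_P=G\times_P(\z+\n_P)$. The projection $\cX_P\to\z$ is smooth, with zero fibre $X_P$. Let $M$ be the centraliser of $\zeta\in\z$. The semisimple part of any element of $\zeta+\n_P$ is $P$-conjugate to $\zeta$. Hence $\zeta+\n_P\simeq P\times_{P\cap M}(\zeta+\n_P\cap\me)$, and the fibre over $\zeta$ is
\begin{equation}\label{e:fib}
G\times_MT^*(M/P\cap M).
\end{equation}
Dilations of $\z+\n_P$ define gradings on all cohomology groups of $\cX_P$ and $X_P$.

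\begin{lm}\label{l:def}
\begin{itemize}
\item[\sf (i)] If $\co(\mu)$ is acyclic on $X_P$, then it is acyclic on $\cX_P$ and on all fibres. In this case $H^0(\cX_P,\co(\mu))$ is free over $\BC[\z]$, and its fibre at $0$ is $H^0(X_P,\co(\mu))$. As a $G$-module, the latter is isomorphic to $H^0(G/L,\co(\mu))$.
\item[\sf (ii)] Let $P'$ be another parabolic subgroup with Levi factor $L$. For every $\mu$, the $G$-equivariant graded $\BC[\g\times\z]$-modules $H^0(\cX_P,\co(\mu))$ and $H^0(\cX_{P'},\co(\mu))$ are isomorphic up to a shift of the grading. Furthermore, $X_P$ and $X_{P'}$ have the same $Y$, and the resulting isomorphism $X_P^\circ\simeq X_{P'}^\circ$ identifies the equivariant bundles $\co(\mu)$.
\end{itemize}
\end{lm}
\begin{proof}
(i) Cut $\cX_P$ down to $X_P$ by the coordinates on $\z$, one at a time. If $\co(\mu)$ is acyclic on the divisor $t=0$, then $t$ acts surjectively on the higher cohomology of the ambient space. These groups are graded and bounded below, so they vanish. Thus $\co(\mu)$ is acyclic on $\cX_P$, and the Koszul complex gives the assertions on the fibres. The coordinates form a regular sequence on $H^0$, which gives freeness. By \eqref{e:fib}, the general fibre is $G/L$.

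(ii) Let $\z^\circ$ be the set of $\zeta$ with centraliser $L$. Its complement is a union of hyperplanes $\gamma_M=0$, one for each wall. Over $\z^\circ$, both families are $G/L\times\z^\circ$, with the same embedding in $\g\times\z$ and the same bundles $\co(\mu)$. So both are resolutions of the normalisation $\cY$ of their common image.

The divisors $\gamma_M=0$ of $\cX_P$ are prime and contain $X_P^\circ$, where the map to $\cY$ is quasi-finite. Hence $\cX_P\to\cY$ contracts no divisor and is an isomorphism near $X_P^\circ$. The same holds for $P'$. By (i) with $\mu=0$, the fibre of $\cY$ over $0$ is $Y$. Thus the open set $\cY^\circ$ over which both maps are isomorphisms contains the dense orbit of $Y$, and its complement has codimension at least $2$ in both families.

The identification of the bundles $\co(\mu)$ over $\z^\circ$ has zeros and poles only along the divisors $\gamma_M=0$. After multiplication by a Laurent monomial in the $\gamma_M$, it extends to an isomorphism over $\cY^\circ$. Both assertions follow.
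\end{proof}

\section{Reduction to maximal parabolic subgroups}\label{s:red}

Let $M$ be a wall such that $\ap_M$ is a simple root of $G$. Let $Q\supset P$ be the standard parabolic subgroup with Levi factor $M$. Let $P'\subset Q$ be the parabolic subgroup with Levi factor $L$ such that $P'_M$ is opposite to $P_M$. We say that $P'$ is obtained from $P$ by {\it crossing\/} $M$. Note that $P'$ and $P$ have the same intersection with every other wall.

\begin{prop}\label{p:cross}
\begin{itemize}
\item[\sf (i)] Suppose that $\co(\mu)$ is acyclic on $X^M_P$ and on $X^M_{P'}$. Then $H^i(X_P,\co(\mu))\simeq H^i(X_{P'},\co(\mu))$ as graded $G$-modules for all $i$, up to a common shift.
\item[\sf (ii)] Suppose that $P_M$ has no non-constant semi-invariants on $\n_{P_M}$. Then $X_P$ and $X_{P'}$ are equivariantly isomorphic in codimension one, compatibly with all $\co(\mu)$.
\end{itemize}
\end{prop}
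\begin{proof}
Since $\n_P=\n_{P_M}\oplus\n_Q$, we have
\begin{equation}\label{e:ind}
X_P=G\times_Q(X^M_P\times_\me\q),
\end{equation}
and likewise for $P'$. Here $\q\to\me$ is the projection, and $Q$ acts on $X_P^M$ through $M$.

(i) Put $N=H^0(X^M_P,\co(\mu))$. By flat base change and the Leray spectral sequence, $H^i(X_P,\co(\mu))$ is the $i$-th cohomology of the bundle on $G/Q$ associated with the graded $Q$-module $\BC[\q]\otimes_{\BC[\me]}N$. By Lemma~\ref{l:def} for $M$, the equivariant graded $\BC[\me]$-module $N$ is the same for $P$ and $P'$, up to a shift.

(ii) The complement of the dense orbit in $X^M_P$ has codimension at least $2$. The same holds for $X^M_{P'}$, because a Chevalley involution of $M$ interchanges $P_M$ and $P'_M$. Identify the two dense orbits by Lemma~\ref{l:def}(ii), and use \eqref{e:ind}.
\end{proof}

\begin{thm}\label{t:red}
The bundle $\co(\mu)$ is acyclic on $X_P$ if and only if it is acyclic on $X^M_P$ for every wall $M$.
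\end{thm}
\begin{proof}
Suppose that $\co(\mu)$ is acyclic on $X_P$, and take $\zeta\in\z$ with centraliser $M$. By Lemma~\ref{l:def}(i), $\co(\mu)$ is acyclic on the fibre \eqref{e:fib}. Since $G/M$ is affine, the cohomology of this fibre is $\operatorname{Ind}_M^GH^i(X^M_P,\co(\mu))$. A nonzero module over the reductive group $M$ has nonzero induction, so $\co(\mu)$ is acyclic on $X_P^M$.

For the converse, we use induction on the number of walls with $(\mu,\ap_M^\vee)<0$. If there are none, then $\mu$ is $P$-dominant. Otherwise there is such a wall with $\ap_M$ simple in $G$. Let $P'$ be obtained by crossing it. Then $\mu$ is $P'_M$-dominant, and nothing changes for the other walls. So $P'$ satisfies the hypothesis and has one negative wall fewer. Thus $\co(\mu)$ is acyclic on $X_{P'}$, and Proposition~\ref{p:cross}(i) applies.
\end{proof}

\section{The thresholds of all maximal parabolic subgroups}\label{s:max}

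In this section, $G$ is simple and $P=P_i$ is maximal. Let $\ap$ and $\omega$ be the corresponding simple root and fundamental weight, and put $X=X_P$ and $A=\co(\omega)$. We write $OG(a,N)$ and $SG(a,N)$ for the varieties of isotropic $a$-planes in an orthogonal and a symplectic space of dimension $N$.

\begin{thm}\label{t:max}
The bundle $A^{-k}$ is acyclic on $X$ if and only if $k\le\kappa(G/P)$, where $\kappa$ depends only on the variety $G/P$ and is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c}
$G/P$ & $\kappa$\\ \hline
Grassmannian of $a$-planes in $\BC^{a+b}$ (including $C_n/P_1=\BP^{2n-1}$) & $|a-b|+1$\\
$E_6/P_1$, $E_6/P_6$ & $5$\\
$D_n/P_n\simeq D_n/P_{n-1}\simeq B_{n-1}/P_{n-1}$ with $n$ odd & $3$\\
$E_6/P_3$, $E_6/P_5$ & $2$\\
$OG(a,2a+b)$ with $a\ge b\ge3$ and $a-b$ even & $0$\\
$SG(a,2a+b)$ with $a$ even and $2\le a\le b$ & $0$\\
$F_4/P_4$, $E_7/P_4$, $E_7/P_6$, $E_8/P_3$, $E_8/P_4$, $E_8/P_6$ & $0$\\
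all other cases & $1$
\end{tabular}
\end{center}
\end{thm}

The proof occupies the rest of the section. We may assume that $k\ge1$.

\subsection{Two general tests}

\begin{lm}\label{l:non}
\begin{itemize}
\item[\sf (i)] Suppose that a fibre $\pi^{-1}(x)$ has dimension $m\ge1$ and contains a closed subscheme $Z$ with $H^m(Z,A^{-k})\ne0$. Then $A^{-k}$ is not acyclic.
\item[\sf (ii)] Let $E\subset X$ be an irreducible closed $G$-stable subvariety of codimension $e$ such that all fibres of $E\to\pi(E)$ have positive dimension. Then $A^{-k}$ is not acyclic for $k>e$.
\end{itemize}
\end{lm}
\begin{proof}
(i) Near $x$, all fibres have dimension at most $m$, so $R^m\pi_*$ is right exact there. Apply it to $A^{-k}\to A^{-k}|_Z$.

(ii) Take $x$ in the dense orbit of $\pi(E)$. Put $m=\dim\pi^{-1}(x)$ and $d=\dim E\cap\pi^{-1}(x)$, so that $1\le d\le m$. By \eqref{e:ss}, $2m\le e+d$, whence $m\le e$. Let $Z$ be a reduced $m$-dimensional component of $\pi^{-1}(x)$. Sections of $A$ give a finite surjection $Z\to\BP^m$, and $\co_{\BP^m}(-k)$ is a direct summand of the direct image of $A^{-k}$. Hence $H^m(Z,A^{-k})\ne0$ for $k>m$.
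\end{proof}

Since $\XT(L)=\BZ\omega$, there is at most one irreducible semi-invariant on $\n_P$, up to a scalar. It exists if and only if $\XT(H)$ is finite. Its weight is then $j\omega$, where $j=\#\XT(H)$.

\begin{prop}\label{p:div}
Suppose that there is an irreducible semi-invariant of weight $j\omega$. Then $j\le2$, and $A^{-k}$ is acyclic if and only if $k<j$.
\end{prop}
\begin{proof}
For $k<j$, apply Lemma~\ref{l:cm}(iii) with $\mu=k\omega$ and $n=j$. The divisor $D$ of the semi-invariant does not meet $X^\circ$, so $\pi(D)$ has codimension at least $2$ in $\pi(X)$. By Lemma~\ref{l:non}(ii), $A^{-k}$ is not acyclic for $k\ge2$. In particular, $j\le2$.

It remains to treat $k=j=1$. Take $x$ in the dense orbit of $\pi(D)$. By the proof of Lemma~\ref{l:non}(ii), $\pi^{-1}(x)$ has dimension $1$. Over $G{\cdot}x$, the variety $D$ is a homogeneous bundle whose fibre is a projective curve $Z$. By adjunction, the dualising sheaf of $Z$ is $\co(D)|_Z=A^{-1}|_Z$. Hence $H^1(Z,A^{-1})\ne0$, and Lemma~\ref{l:non}(i) applies.
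\end{proof}

\subsection{Abelian nilradicals}\label{ss:ab}
Suppose that $\n_P$ is abelian. Let $\gamma_1,\dots,\gamma_t$ be the maximal sequence in which $\gamma_i$ is the highest root of $\n_P$ orthogonal to $\gamma_1,\dots,\gamma_{i-1}$. By Schmid's theorem \cite{schmid}, the symmetric algebra of $\n_P$ is the sum of the simple $L$-modules with highest weights $\sum n_i\gamma_i$, where $n_1\ge\dots\ge n_t\ge0$. So the cohomology of $A^{-k}$ is given by Bott's theorem, applied to the $\rho$-shifted weights
\[
\nu=\rho-k\omega+\textstyle\sum n_i\gamma_i .
\]
These are positive on all positive coroots of $L$.

By inspection, the roots of $\n_P$ orthogonal to $\gamma_1,\dots,\gamma_{t-1}$ are $\beta_1=\ap,\beta_2,\dots,\beta_m=\gamma_t$. Here $\beta_s$ is the sum of the first $s$ simple roots of a subdiagram of type $A_m$ with end node $\ap$. One has $m=|a-b|+1$ for Grassmannians, $m=3$ for $D_n/P_n$ with $n$ odd, $m=5$ for $E_6$, and $m=1$ otherwise. We have
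\[
(\nu,\beta_s^\vee)=s-k+n_t\quad(s<m),\qquad(\nu,\beta_m^\vee)=m-k+2n_t .
\]

Let $k\le m$. If $(\nu,\ap^\vee)\ge0$, then $\nu$ is dominant and gives no higher cohomology. Otherwise $m\ge2$, and $s=k-n_t$ lies between $2$ and $m$, with $s=m$ only if $n_t=0$. Then $(\nu,\beta_s^\vee)=0$, so $\nu$ gives no cohomology at all.

Let $k>m$. Take $n_t=0$ and $n_1=\dots=n_{t-1}\gg0$. Since $\n_P$ is abelian, $(\gamma_i,\beta^\vee)\ge0$ for all roots $\beta$ of $\n_P$. Hence $\nu$ is negative on $\beta_1^\vee,\dots,\beta_m^\vee$ and positive on all other positive coroots, which gives $H^m\ne0$.

Thus $\kappa=m$. This also covers $C_n/P_1$, $B_n/P_n$ and the quadric $G_2/P_1$, each of which is isomorphic to a variety just treated.

\subsection{Isotropic Grassmannians}
Let $G/P$ be the variety of isotropic $a$-planes $U$ in a space $V$ of dimension $2a+b$. By \S\ref{ss:ab}, we may assume that $a\ge2$, that $b\ge3$ if $V$ is orthogonal, and that $b\ge2$ if $V$ is symplectic. Then $\omega=\det_U$ and
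\[
\n_P=\{x\in\g\mid xV\subset U^\perp,\ xU^\perp\subset U\}.
\]
An element $x\in\n_P$ defines forms $\phi_1=\langle x\cdot,\cdot\rangle$ on $V/U$ and $\phi_2=\langle x^2\cdot,\cdot\rangle$ on $V/U^\perp$. Up to signs, their matrices are $\left(\begin{smallmatrix}z&y\\ \pm y^t&0\end{smallmatrix}\right)$ and $yJy^t$. Here $y$ is an arbitrary $a\times b$ matrix, $z$ is an arbitrary skew or symmetric matrix, and $J$ is the matrix of the form on $U^\perp/U$. We get the following nonzero semi-invariants.
\begin{itemize}
\item[(a)] $V$ is orthogonal and $a<b$. Then $\det\phi_2$ has weight $2\omega$. It is not a square, since it is a quadratic form of rank $b-a+1\ge2$ in the first row of $y$.
\item[(b)] $V$ is orthogonal, $a\ge b$, and $a-b$ is even. Then $\operatorname{Pf}\phi_1$ has weight $\omega$.
\item[(c)] $V$ is symplectic, $a$ is even, and $a\le b$. Then $\operatorname{Pf}\phi_2$ has weight $\omega$.
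\item[(d)] $V$ is symplectic and $a>b$. Then $\det\phi_1$ has weight $2\omega$. It is not a square, since it has degree one in $z_{11}$.
\end{itemize}
By Proposition~\ref{p:div}, $\kappa=1$ in (a) and (d), and $\kappa=0$ in (b) and (c). Two cases remain:
\begin{itemize}
\item[(e)] $V$ is orthogonal, $a>b$, and $a-b$ is odd;
\item[(f)] $V$ is symplectic, $a$ is odd, and $3\le a<b$.
\end{itemize}

Let $x\in\g$ satisfy $x^3=0$. Decompose $V=V_1\oplus V_2\oplus V_3$ orthogonally, so that $x$ has only Jordan blocks of size $s$ on $V_s$. In case (e), put $U_0=x^2V_3\oplus xV_2$ and $R=V_1$. In case (f), put $U_0=x^2V_3$ and $R=xV_2$, with the symmetric form $(xv,xv')=\langle xv,v'\rangle$. Let $U'\subset R$ have dimension $a-\dim U_0$, and let it be isotropic in case (e) and coisotropic in case (f). Then $U_0\oplus U'\in\pi^{-1}(x)$. We use the following elements; the last column comes from the usual formula for dimensions of centralisers \cite[Cor.\,6.1.4]{cm}.
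\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|c|c|c}
case & Jordan type of $x$ & $\dim R$ & $\dim U'$ & $\dim X-\dim G{\cdot}x$\\ \hline
(e) & $(3^b,2^{a-b-1},1^2)$ & 2 & 1 & 0\\
(f) & $(3^{a-1},2^2,1^{b-a-1})$ & 2 & 1 & 0\\
(e), $a\ge b+3$ & $(3^b,2^{a-b-3},1^6)$ & 6 & 3 & 6\\
(e), $a=b+1$ & $(3^{b-1},1^5)$ & 5 & 2 & 6\\
(f), $b\ge a+3$ & $(3^{a-3},2^6,1^{b-a-3})$ & 6 & 3 & 6\\
(f), $b=a+1$ & $(3^{a-3},2^5)$ & 5 & 3 & 6
\end{tabular}
\end{center}

In the first two rows, $(U_0\oplus U',x)$ lies in $X^\circ$. The torus $SO(R)$ fixes this point and acts nontrivially on $\det(U_0\oplus U')$. So there are no non-constant semi-invariants.

In the other rows, the subspaces $U'$ sweep out a copy of $\BP^3$ on which $A$ has degree $2$. By \eqref{e:ss}, the fibre has dimension $3$. By Lemma~\ref{l:non}(i), $A^{-k}$ is not acyclic for $k\ge2$.

To prove that $A^{-1}$ is acyclic, we pass to a larger group. Let $\tilde V$ be a space of the same kind as $V$ and of dimension $4a+b$. Let $\tilde P$ be the stabiliser of an isotropic flag $U_1\subset U_2$ with $\dim U_s=sa$, and put $\nu_1=\det_{U_1}$ and $\nu_2=\det_{U_2/U_1}$. The determinant of $x:U_2/U_1\to U_1$ is an irreducible semi-invariant on $\n_{\tilde P}$ of weight $\nu_1-\nu_2$.

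Now cross the wall formed by $GL(U_1)$ and the isometry group of $U_1^\perp/U_1\simeq V$. This replaces $\nu_2$ with $-\nu_2$, so the new parabolic subgroup has an irreducible semi-invariant of weight $\nu_1+\nu_2$. By Proposition~\ref{p:cross}(ii), its divisor corresponds to an invariant prime divisor of $X_{\tilde P}$ of the same class. Thus $\tilde P$ has irreducible semi-invariants of both weights $\nu_1\pm\nu_2$, and their sum is $2\nu_1$. Since $\nu_1$ is dominant, Lemma~\ref{l:cm}(iii) shows that $\co(-\nu_1)$ is acyclic on $X_{\tilde P}$.

Finally, let $M$ be the wall formed by $GL(U_2/U_1)$ and the isometry group of $U_1\oplus(U_2^\perp/U_2)\oplus U_1^*\simeq V$. Then $X^M_{\tilde P}\simeq X$, and $\co(-\nu_1)$ becomes $A^{-1}$. By Theorem~\ref{t:red}, $A^{-1}$ is acyclic. Hence $\kappa=1$ in (e) and (f).

\subsection{Exceptional groups}
Let $\g_1=\n_P/[\n_P,\n_P]$. An irreducible $L$-semi-invariant of degree $\delta$ on $\g_1$ gives an irreducible $P$-semi-invariant on $\n_P$. Evaluating its weight on the fundamental coweight gives $j=\delta/c$, where $c$ is the $i$-th diagonal entry of the inverse Cartan matrix. The degrees below are those of the classification of Sato and Kimura \cite{sk}; the case $E_7/P_4$ is obtained by castling. A boldface number stands for the spin or minuscule module of that dimension.
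\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c||c|c|c|c}
$G/P$ & $\g_1$ & $\delta$ & $c$ & $G/P$ & $\g_1$ & $\delta$ & $c$\\ \hline
$G_2/P_2$ & $S^3\BC^2$ & 4 & 2 & $E_7/P_4$ & $\BC^2{\otimes}\BC^3{\otimes}\BC^4$ & 12 & 12\\
$F_4/P_1$ & $\wedge_0^3\BC^6$ & 4 & 2 & $E_7/P_5$ & $\BC^3{\otimes}\wedge^2\BC^5$ & 15 & 15/2\\
$F_4/P_2$ & $\BC^2{\otimes}S^2\BC^3$ & 12 & 6 & $E_7/P_6$ & $\BC^2{\otimes}\mathbf{16}$ & 4 & 4\\
$F_4/P_4$ & $\mathbf 8$ & 2 & 2 & $E_8/P_1$ & $\mathbf{64}$ & 8 & 4\\
$E_6/P_2$ & $\wedge^3\BC^6$ & 4 & 2 & $E_8/P_2$ & $\wedge^3\BC^8$ & 16 & 8\\
$E_6/P_4$ & $\BC^2{\otimes}\BC^3{\otimes}\BC^3$ & 12 & 6 & $E_8/P_5$ & $\BC^4{\otimes}\wedge^2\BC^5$ & 40 & 20\\
$E_7/P_1$ & $\mathbf{32}$ & 4 & 2 & $E_8/P_6$ & $\BC^3{\otimes}\mathbf{16}$ & 12 & 12\\
$E_7/P_2$ & $\wedge^3\BC^7$ & 7 & 7/2 & $E_8/P_7$ & $\BC^2{\otimes}\mathbf{27}$ & 12 & 6\\
$E_7/P_3$ & $\BC^2{\otimes}\wedge^2\BC^6$ & 12 & 6 & $E_8/P_8$ & $\mathbf{56}$ & 4 & 2
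\end{tabular}
\end{center}
In all these cases, $\kappa=\delta/c-1$ by Proposition~\ref{p:div}.

In three further cases we compute $j=\#\XT(H)$ directly. We take the Richardson orbits from \cite{dge} and the centralisers from \cite[\S13.1]{carter}. For $E_8/P_3$ and $E_8/P_4$, the orbits are $A_4+A_2+A_1$ and $A_6+A_1$. Their centralisers are connected, with reductive part of type $A_1$. Hence $j=1$ and $\kappa=0$. For $F_4/P_3$, the orbit is $F_4(a_3)$, whose centraliser has reductive part $S_4$, and $\pi$ has degree $4$ \cite{fu}. So $H$ has reductive part $S_3$, whence $j=2$ and $\kappa=1$.

It remains to treat $E_6/P_3\simeq E_6/P_5$.

{\sl Vanishing for $k\le2$.} Let $\tilde P\subset P$ have the Levi factor of type $A_4$ with simple roots $\ap_2,\ap_4,\ap_5,\ap_6$. Sorting the roots by their coefficients at $\ap_1$ and $\ap_3$, we find four walls. For $\mu=m_1\omega_1+m_3\omega_3$, the numbers $(\mu,\ap_M^\vee)$ are
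\[
m_1,\qquad m_3,\qquad m_1+m_3,\qquad m_1+2m_3 .
\]
The corresponding varieties are $\BP^1$, $D_5/P_5$, $D_5/P_5$ and $\BP^5$, with thresholds $1,3,3,5$ by \S\ref{ss:ab}. For $\mu=-k\omega_3$, the four numbers are $0,-k,-k,-2k$. For $\mu+\ap_1$, they are $2,-k-1,1-k,-2k$. By Theorem~\ref{t:red}, both $\co(\mu)$ and $\co(\mu+\ap_1)$ are acyclic on $X_{\tilde P}$ if $k\le2$. The divisor $G\times_{\tilde P}\n_P$ of $X_{\tilde P}$ has ideal sheaf $\co(\ap_1)$, so $\co(\mu)$ is acyclic on it. This divisor is a $\BP^1$-bundle over $X$. Hence $A^{-k}$ is acyclic on $X$.

{\sl Non-vanishing for $k\ge3$.} Here $\g_1$ is the space of pencils $u\mapsto\phi_u$, $u\in\BC^2$, of skew forms on $\BC^5$. The pencils with $\operatorname{rk}\phi_u\le2$ for some $u\ne0$ form an irreducible subvariety of codimension $2$. Let $E\subset X$ be the corresponding $G$-stable subvariety.

Take $x\in\n_P$ with such a pencil. Since $\dim\ker\phi_u\ge3$, this kernel contains a plane $\langle v_1,v_2\rangle$ that is isotropic for the whole pencil. After conjugation by $L$, the tensor $u\otimes(v_1\wedge v_2)\in\g_1^*$ is the root vector $e_{-\ap}$. Then $x$ is orthogonal to $[\operatorname{Lie}L,e_{-\ap}]$. In other words, $x$ has no component at $\ap$ or at a root $\ap+\beta$ with $\beta$ a root of $L$. The remaining root spaces of $\n_P$ span a subspace that is stable under the subgroup $SL_2$ of $\ap$. So the orbit of the point $(P,x)$ under the stabiliser of $x$ need not be known: the line $SL_2{\cdot}P\subset G/P$ lies in $\pi^{-1}(x)$. Each point of this line has the same property, so it gives a point of $E$. Lemma~\ref{l:non}(ii) now applies with $e=2$.

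Thus $\kappa=2$, and Theorem~\ref{t:max} is proved. \qed

\section{The criterion and generalised exponents of local systems}\label{s:crit}

Let $G$ be semisimple and $P$ arbitrary. For a wall $M$, put $\kappa_M=\kappa(M/P_M)$. This number is the same for $P_M$ and its opposite. Theorems~\ref{t:red} and~\ref{t:max} give our main result.

\begin{thm}\label{t:main}
The bundle $\co(\mu)$ on $T^*(G/P)$ has no higher cohomology if and only if
\begin{equation}\label{e:crit}
(\mu,\ap_M^\vee)\ge-\kappa_M\quad\text{for every wall $M$.}
\end{equation}
\end{thm}

For $P=B$, the walls correspond to the positive roots and all $\kappa_M$ equal $1$, so we recover Broer's inequalities. For $SL_n$, let $L$ have blocks of sizes $n_1,\dots,n_s$, and let $\mu$ have the value $\mu_i$ on the $i$-th block. Then \eqref{e:crit} reads
\[
\mu_i-\mu_j\ge-|n_i-n_j|-1\quad\text{for all } i<j .
\]

\begin{cl}\label{c:pos}
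Suppose that $\mu$ satisfies \eqref{e:crit}. Then all $\mf^{P,\mu}_\lb(q)$ have nonnegative coefficients. If $P'$ has Levi factor $L$ and $\mu$ is $P'$-dominant, then $\mf^{P,\mu}_\lb(q)=q^c\,\mf^{P',\mu}_\lb(q)$ for an integer $c$ independent of $\lb$.
\end{cl}
\begin{proof}
The bundle $\co(\mu)$ is acyclic on both $X_P$ and $X_{P'}$. Apply Lemma~\ref{l:def}.
\end{proof}

\begin{rmk}
For $P=B$, Broer also proved that nonnegativity for all $\lb$ implies vanishing. We do not prove this converse for general $P$.
\end{rmk}

\begin{cl}\label{c:cm}
For $P$-dominant $\mu$, the module $H^0(X_P,\co(\mu))$ is Cohen--Macaulay if and only if $(\mu,\ap_M^\vee)\le\kappa_M$ for every wall $M$.
\end{cl}
\begin{proof}
Combine Lemma~\ref{l:cm}(i) and Theorem~\ref{t:main}.
\end{proof}

Let $\mathcal L$ be the line bundle on $X_P^\circ=G/H$ given by a character of $H$ of finite order, that is, by a rank one local system. A {\it lift\/} of $\mathcal L$ is a character $\mu\in\XT(L)$ such that $\co(\mu)$ restricts to $\mathcal L$ equivariantly. Lifts exist, and by Lemma~\ref{l:def}(ii) this notion is the same for all parabolic subgroups with Levi factor $L$.

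\begin{thm}\label{t:loc}
Let $\mu$ be a lift of $\mathcal L$ of minimal norm. Then $\co(\mu)$ is acyclic on $X_P$, and the restriction
\[
H^0(X_P,\co(\mu))\to H^0(X_P^\circ,\mathcal L)
\]
is bijective. Thus, with the grading induced by $\mu$, the graded multiplicity of $\VV_\lb^*$ in $H^0(X_P^\circ,\mathcal L)$ equals $\mf^{P,\mu}_\lb(q)$.
\end{thm}
\begin{proof}
Put $F=H^0(X_P^\circ,\mathcal L)$. It is a finitely generated $\BC[Y]$-module with finite $G$-multiplicities. It contains $H^0(X_{P'},\co(\nu))$ for every lift $\nu$ and every $P'$ with Levi factor $L$.

1) Consider the pairs $(P',\nu)$ with $H^0(X_{P'},\co(\nu))=F$. Such pairs exist, since we may allow poles of high order along the invariant divisors. Choose one with $|\nu|$ minimal and, subject to this, with the least number of walls on which $\nu$ is negative. We claim that $\nu$ is $P'$-dominant.

If not, then $(\nu,\ap_M^\vee)=-k<0$ for a wall $M$ that can be crossed from $P'$. Suppose that $P'_M$ has no non-constant semi-invariant, or that its irreducible semi-invariant has $j>k$. By Propositions~\ref{p:cross} and~\ref{p:div}, crossing $M$ does not change the $G$-module $H^0$, so this module remains equal to $F$. The number of negative walls drops, a contradiction.

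Otherwise there is an irreducible semi-invariant whose weight $\chi$ satisfies $(\chi,\ap_M^\vee)=j\le k$. By \eqref{e:ind}, it defines a divisor $D\subset X_{P'}$. This divisor is covered by complete curves on which $\co(\nu)$ has negative degree. So all sections vanish on $D$, and $(P',\nu+\chi)$ is again such a pair. As $\chi$ lies in the span of the roots of $M$, we have $\nu=\nu_0-(k/j)\chi$ with $\nu_0\perp\chi$. Hence $|\nu+\chi|<|\nu|$, a contradiction. The claim is proved.

2) Choose $P''$ such that $\mu$ is $P''$-dominant. Then $\VV=H^0(G/P'',\co(\mu))\simeq\VV_{\mu^+}^*$ is contained in $F$. By 1) and Lemma~\ref{l:def}(i), $F\simeq H^0(G/L,\co(\nu))$, so $\nu$ is a weight of $\VV_{\mu^+}$. Since $|\mu|\le|\nu|$, this weight is extremal. Therefore $\VV$ occurs in $F$ exactly once, and it coincides with $H^0(G/P',\co(\nu))$.

The subspace $\VV\subset F$ defines a rational map from $Y$ to a projective space. Let $Z$ be the normalised closure of its graph. Since $\VV$ generates both $\co(\mu)$ on $X_{P''}$ and $\co(\nu)$ on $X_{P'}$, both varieties map properly and birationally onto $Z$, and both bundles are pull-backs of $\co_Z(1)$. Hence, inside $F$,
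\[
H^0(X_{P''},\co(\mu))=H^0(Z,\co_Z(1))=H^0(X_{P'},\co(\nu))=F .
\]

3) By Lemma~\ref{l:cm}(ii), $F$ is Cohen--Macaulay. Corollary~\ref{c:cm} for $P''$ gives $|(\mu,\ap_M^\vee)|\le\kappa_M$ for all walls. This condition does not depend on the parabolic subgroup, so $\co(\mu)$ is acyclic on $X_P$ by Theorem~\ref{t:main}. By Lemma~\ref{l:def}(i), the $G$-modules $H^0(X_P,\co(\mu))$ and $H^0(X_{P''},\co(\mu))=F$ are isomorphic. So the first of them is all of $F$.
\end{proof}

\begin{rmk}
Let $e$ be an even nilpotent element and $P$ its Jacobson--Morozov parabolic subgroup. Then $X_P$ is the Jacobson--Morozov resolution and $X_P^\circ=G{\cdot}e$. In this case, Theorem~\ref{t:loc} is the assertion of \cite[Conjecture 4.2]{so18} for one-dimensional representations of the component group of the centraliser of $e$; see also the discussion in \cite{gls}. For principal $e$, the formula with a dominant minuscule lift is due to Graham \cite{graham}. Our argument does not treat non-even $e$ or representations of higher dimension in the form conjectured by Sommers.
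\end{rmk}

\end{document}
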